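# Large Data $L^2$ Scattering for Defocusing Schrödinger Equations of Low Power on Non-Trapping Asymptotically Hyperbolic Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing Schrödinger equation with nonlinearity $|u|^{\gamma-1}u$ on a non-trapping asymptotically hyperbolic manifold with no eigenvalue and no resonance at the bottom of the spectrum. Chen proved that small $L^2$ solutions scatter. We prove that, for $\gamma$ close to $1$, all $L^2$ solutions scatter if the manifold carries a strictly convex function. This last condition is automatic for surfaces and for Cartan–Hadamard manifolds. Without it, we obtain scattering for data of any prescribed size. The metric may have conjugate points, and it need not be symmetric, close to a model, or repulsive in the sense of Morawetz. The proof reduces scattering to the absence of non-trivial invariant measures, which we exclude by a virial identity with a Carleman weight and a spectral argument.

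## 1. Introduction

Let $(X,g)$ be an asymptotically hyperbolic manifold of dimension $n+1\ge2$, with positive Laplacian $\Delta$. Throughout the paper we assume

**(A)** $X$ is non-trapping, and $\Delta$ has no $L^2$ eigenvalue and no resonance at $n^2/4$.

Put $P=(\Delta-n^2/4)^{1/2}$. We consider the defocusing Cauchy problem
$$i\partial_tu=P^2u+|u|^{\gamma-1}u,\qquad u(0)=f\in L^2(X),\qquad 1<\gamma<1+\tfrac4{n+1}.\tag{1.1}$$
It has a unique global solution. We say that the solution *scatters* if $u\in L^{\gamma+1}(\mathbb R\times X)$. In that case there are $u_\pm\in L^2(X)$ with
$$\|u(t)-e^{-itP^2}u_\pm\|_{L^2}\longrightarrow0\qquad\text{as }t\to\pm\infty .$$

Under (A), Chen [6] established global Strichartz estimates and deduced scattering for small $f$. Our purpose is to remove the smallness assumption. We say that $X$ *carries a strictly convex function* if near each compact set there is a smooth function with positive definite Hessian.

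**Theorem 1 (Asymptotic completeness).** *Suppose $X$ satisfies (A) and carries a strictly convex function. There is $\gamma_0=\gamma_0(X)>1$ such that, for $1<\gamma<\gamma_0$, the solution of (1.1) scatters for every $f\in L^2(X)$. The maps $f\mapsto u_\pm$ are bijections of $L^2(X)$.*

Every non-trapping surface carries a strictly convex function, as does every simply connected manifold without focal points; see [4] and [20, Lemmas 2.1 and 2.2]. In dimension two, Theorem 1 therefore needs only the hypotheses of the small data theorem. In general we have the following.

**Theorem 2 (Data of prescribed size).** *Suppose $X$ satisfies (A), and let $\Lambda>0$ be arbitrary. There is $\gamma_1=\gamma_1(X,\Lambda)>1$ such that, for $1<\gamma<\gamma_1$, the solution of (1.1) scatters whenever $\|f\|_{L^2}\le\Lambda^{1/(\gamma-1)}$.*

The strength of the nonlinearity is measured by $\|f\|_{L^2}^{\gamma-1}$. This quantity must be small in [6], whereas $\Lambda$ may be as large as we please. The defocusing sign matters here. Take $\varphi\in C_c^\infty$ with $\|\varphi\|_2=1$ and $\|P\varphi\|_2^2<\Lambda$. For $\gamma$ near $1$, the datum $\Lambda^{1/(\gamma-1)}\varphi$ has negative energy for the focusing equation, which prevents decay in $L^{\gamma+1}$.

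On Euclidean space, powers near $1$ are long range and scattering fails. Banica, Carles and Staffilani [3] discovered that all powers are short range on hyperbolic space. Small data were treated there by Anker and Pierfelice [1], large radial $H^1$ data in [2, 3], and all $H^1$ data by Ionescu and Staffilani [15]. For critical powers see [14, 23, 24].

These large data theorems rest on Morawetz inequalities, which require a convex weight $a$ whose bi-Laplacian $\Delta^2a$ has a favourable sign or is small. The non-trapping condition gives no information about this term. Accordingly, the results for variable metrics known to us assume symmetry, smallness or repulsivity of the coefficients, or add a damping term; see for instance [2, 5, 16, 18].

Our proof has three steps. First, the long time limits of an $L^2$ solution do not radiate and, for that reason, have finite energy. This reduces scattering to showing that an invariant probability measure on such limits is the point mass at $0$. We borrow the double Duhamel argument of Tao [21], the time differentiation of Kato [17], and the way Lin and Strauss [19] pass from decay on long intervals to scattering.

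Second, we bound the energy $\mathcal E$ on the support of any invariant measure. Tao [22] obtained universal bounds from virial identities for potentials in high dimensions. Here we need the precise statement that $(\gamma-1)\mathcal E^{(\gamma-1)/2}\to0$ as $\gamma\to1$. We get it from an exponential weight, as in [12], which is slowly bent into a quadratic one, in the spirit of Froese and Herbst [13]. The defocusing term absorbs the error caused by the bending.

Third, the same quantity controls the commutator of $P^2$ with the covariance of the measure, even when the potential $|u|^{\gamma-1}$ is large. In the limit, a non-zero compact operator would commute with $P^2$, contradicting (A).

We do not reach all mass-subcritical powers on a general manifold. The numbers $\gamma_0,\gamma_1$ come from a compactness argument and are not explicit. We also do not know whether the convex function is needed in Theorem 1 when $n\ge2$.

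Section 2 collects the linear theory. Sections 3 and 4 contain the reduction to invariant measures, and Sections 5 and 6 the virial estimates. The theorems are proved in Section 7, and a linear lemma used along the way is proved in Section 8.

## 2. The spectral measure and the Cauchy problem

The manifold $X$ is the interior of a compact manifold with boundary, near which $g=x^{-2}(dx^2+h(x,y,dy))$. Here $x$ is a boundary defining function and $h$ is a smooth family of metrics on $\partial X$. Such a manifold has bounded geometry, so the usual Sobolev inequalities hold.

Let $r\ge0$ be smooth and equal to $-\log x$ near $\partial X$. Write
$$L=-\Delta=\operatorname{div}\nabla,\qquad m=Lr,\qquad\omega=e^{-r/2}.$$
Near infinity $dg=J\,dr\,dy$, where $J\simeq e^{nr}$ and $m=\partial_r\log J$. Fix $R_0$ so large that on $\{r\ge R_0\}$
$$\nabla^2r\ge\tfrac12(g-dr^2),\qquad m\ge\tfrac12,\qquad |m-n|+|\partial_rm|+|Lm|\le Ce^{-r}.\tag{2.1}$$

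Let $dE(\lambda)$ be the spectral measure of $P$, let $\Pi_\mu=1_{[0,\mu]}(P)$, and put $q_*=2+4/(n+1)$. The space $X_0^2$ is $\overline X{}^2$ blown up at the boundary of the diagonal. The defining functions of its side faces satisfy $\rho_L\rho_R\simeq xx'/(x^2+x'^2+|y-y'|^2)$. We quote three results.

**Proposition 3.** *Assume (A) and let $2<q\le q_*$.*

(i) ([6, Theorem 1]) *If $i\partial_tw=P^2w+G$ and $2<s\le q$, then*
$$\|w\|_{L^\infty_tL^2_z}+\|w\|_{L^s_tL^q_z}\le C\big(\|w(0)\|_2+\|G\|_{L^{q'}(\mathbb R\times X)}\big).$$

(ii) (Restriction theorem [8]) *The norm $\|dE(\lambda)\|_{L^{q'}\to L^q}$ is $O(\lambda^2)$ for $\lambda\le1$ and $O(\lambda^{n(1/2-1/q)})$ for $\lambda\ge1$.*

(iii) (Structure of the kernel [7, 8]) *For bounded $\lambda$, respectively for large $\lambda$, the kernel of $dE(\lambda)$ is a finite sum of terms*
$$\varrho^{n/2\pm i\lambda}a(\lambda,z,z'),\qquad\text{respectively}\qquad\varrho^{n/2\pm i\lambda}\lambda^k\int e^{i\lambda\Phi(z,z',v)}a(\lambda^{-1},z,z',v)\,dv .$$
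*Here $\varrho$ is $\rho_L\rho_R$ or $xx'$, and $\Phi$ is real. The functions $\Phi$ and $a$ are smooth in all variables, with $(z,z')\in X_0^2$, and $a$ has compact support in the auxiliary variables $v$, if there are any.*

The following consequences are proved in Section 8.

**Lemma 4.** *Let $2<q<q_*$.*

(a) *We have $\|f\|_q+\|f\|_{q_*}\le C\|Pf\|_2$, and $\omega^{1/2}P^{-1}$ extends to a compact operator on $L^2$.*

(b) *There is $\theta>0$ such that, if $\mu\ge1$, $|\beta|\le1$ and $\beta=0$ on $[1/\mu,\mu]$, then*
$$\|e^{-itP^2}\beta(P)f\|_{L^q(\mathbb R\times X)}\le C\mu^{-\theta}\|f\|_2 .$$

(c) *If $\chi$ is smooth, vanishes near $0$ and is constant near infinity, then*
$$\|\chi(P)e^{-itP^2}\|_{L^{q'}\to L^q}\le C\langle t\rangle^{-3}\qquad\text{for }|t|\ge1 .$$
*If $\chi\in C_c^\infty(0,\infty)$, this holds for all $t$, and $\|\chi(P)e^{-itP^2}f\|_q\to0$ as $|t|\to\infty$ for each $f\in L^2$.*

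From now on we write
$$\epsilon=\gamma-1,\qquad p=2+\epsilon<q_*,\qquad F(u)=|u|^\epsilon u,$$
$$\|w\|_S=\sup_t\|w\|_{L^p([t,t+1]\times X)},\qquad\|G\|_N=\sup_t\|G\|_{L^{p'}([t,t+1]\times X)} .$$
Until the end of Section 4, $\gamma$ is any fixed power in (1.1), and constants may depend on it.

The Cauchy theory is standard. We have $\|F(u)-F(v)\|_{p'}\le C(\|u\|_p+\|v\|_p)^\epsilon\|u-v\|_p$. So Proposition 3(i) solves (1.1) by contraction in $L^p(I\times X)$, whenever the free evolution is small in that space. By interpolation between $L^2(I\times X)$ and $L^{q_*}(I\times X)$, this happens once $|I|$ is small in terms of $\|f\|_2$. Conservation of mass then gives a global solution with $\|u\|_S\le C(\|f\|_2)$, unique in $C_tL^2\cap L^p_{t,\mathrm{loc}}L^p_z$.

On a half-line the same argument gives $\delta_*>0$ such that
$$\|e^{-itP^2}u(t_0)\|_{L^p([0,\infty)\times X)}\le\delta_*\quad\Longrightarrow\quad u\in L^p([t_0,\infty)\times X).\tag{2.2}$$
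It also shows that each $u_+\in L^2$ is the scattering datum of exactly one solution in $L^p([0,\infty)\times X)$. Hence the last assertion of Theorem 1 follows from the first.

Finally, let $i\partial_tw=P^2w+G$ and let $\beta$ be as in Lemma 4(b). That lemma, the dual Strichartz estimate and the Christ–Kiselev lemma [10] give
$$\|\beta(P)w\|_S\le C\mu^{-\theta}\big(\|w\|_{L^\infty L^2}+\|G\|_N\big).\tag{2.3}$$

## 3. Regularity of non-radiating solutions

We call $w\in L^\infty_tL^2\cap C_tL^2$ *non-radiating* if $e^{itP^2}w(t)\to0$ weakly in $L^2$, both as $t\to+\infty$ and as $t\to-\infty$.

**Lemma 5.** *If $w$ is non-radiating and $i\partial_tw=P^2w+G$, then $\|(1-\Pi_2)w\|_{L^\infty L^2}\le C\|G\|_N$.*

*Proof.* It suffices to consider time $0$. Take a smooth real $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $v_t=\chi(P)e^{itP^2}w(t)$. By Proposition 3(i), $\|v_0-v_{\pm1}\|_2\le C\|G\|_N$. Since $w$ is non-radiating,
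$$v_{\pm1}=i\int_{\pm1}^{\pm\infty}\chi(P)e^{isP^2}G(s)\,ds$$
in the weak sense. Lemma 4(c) therefore yields
$$|\langle v_1,v_{-1}\rangle|\le C\int_1^\infty\!\!\int_{-\infty}^{-1}|s-s'|^{-3}\|G(s)\|_{p'}\|G(s')\|_{p'}\,ds'ds\le C\|G\|_N^2 .$$
Together these bounds give $\|v_0\|_2\le C\|G\|_N$. ∎

Define the energy $\mathcal E(f)=\frac12\|Pf\|_2^2+\frac1p\|f\|_p^p$.

**Proposition 6.** *Let $u$ be a non-radiating solution of (1.1) with $\|u(0)\|_2\le M$. Then*
$$\|\partial_tu\|_{L^\infty L^2}+\sup_t\|u(t)\|_{H^1}\le C(M),$$
*and $\mathcal E(u(t))$ is constant.*

*Proof.* For $0<h\le1$, the quotient $w=(u(\cdot+h)-u)/h$ is non-radiating. It solves $i\partial_tw=P^2w+G$ with $\|G\|_N\le C\|w\|_S<\infty$. The constants below depend on $M$ but not on $h$.

The operator $\Pi_\mu$ maps $L^{p'}$ to $L^2$ and $L^2$ to $L^p$. By (1.1), $\|\Pi_\mu w\|_{L^1(I;L^2)}\le C_\mu$ on every unit interval $I$. By the equation for $w$, the function $\|\Pi_\mu w(t)\|_2$ oscillates by at most $C_\mu\ell^{1/p}\|G\|_N$ on intervals of length $\ell\le1$. Hence
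$$\|\Pi_\mu w\|_{L^\infty L^2}\le C_\mu\big(\ell^{-1}+\ell^{1/p}\|w\|_S\big).$$
Taking $\mu=2$, $\ell=1$ and using Lemma 5, we get $\|w\|_{L^\infty L^2}\le C(1+\|w\|_S)$. Then (2.3) gives
$$\|w\|_S\le C\mu^{-\theta}(1+\|w\|_S)+C_\mu\big(\ell^{-1}+\ell^{1/p}\|w\|_S\big).$$
Choose $\mu$ large and then $\ell$ small. This bounds $\|w\|_S$, and so $\|w\|_{L^\infty L^2}$, uniformly in $h$. Thus $\partial_tu\in L^\infty L^2$.

For almost every $t$ we have $P^2u=i\partial_tu-F(u)\in L^2+L^{p'}\subset H^{-1}$. Therefore $u(t)\in H^1$, and
$$\|Pu\|_2^2+\|u\|_p^p=\langle i\partial_tu,u\rangle\le C .$$
The bound extends to all $t$ by lower semicontinuity.

Since $\mathcal E$ is convex, for almost every $s$ and every $t$ we have
$$\mathcal E(u(t))-\mathcal E(u(s))\ge\operatorname{Re}\langle\xi(s),u(t)-u(s)\rangle,\qquad\xi=P^2u+F(u)=i\partial_tu .$$
The function $P^2u+F(u)$ is weakly continuous in $H^{-1}$, so it is bounded in $L^2$ at every time and the inequality holds for every $s$. It follows that $\mathcal E(u(t))$ is Lipschitz. Letting $t\to s$ from both sides, we find that its derivative is $\operatorname{Re}\langle i\partial_tu,\partial_tu\rangle=0$ almost everywhere. ∎

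**Corollary 7.** *On $\mathbb H^{n+1}$, every non-radiating solution of (1.1) is zero.*

*Proof.* Hyperbolic space satisfies (A), so $u(0)\in H^1$. By [15, Theorem 1.1], for $H^1$ data and any energy-subcritical defocusing power, $e^{itP^2}u(t)$ converges strongly as $t\to\infty$. The limit is $0$, and mass is conserved. ∎

## 4. Scattering via invariant measures

We take limits of solutions in two kinds of *frames* $(Y,\Psi_j)$. In the first, $Y=X$ and $\Psi_j$ is the identity.

The second is attached to points $z_j=(x_j,y_j)$ converging to a point of $\partial X$, at which we arrange $h=|dy|^2$. Here $Y=\mathbb H^{n+1}$ is the upper half-space and $\Psi_j(x,y)=(x_jx,y_j+x_jy)$. The metrics $\Psi_j^*g$ converge to the hyperbolic metric, smoothly on compact sets.

A bounded sequence $f_j$ in $L^2(X)$ *converges in the frame* to $f\in L^2(Y)$ if $f_j\circ\Psi_j\to f$ as distributions. We write $P_Y$ for the operator $P$ on $Y$.

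**Lemma 8.** *Let $u_j$ be solutions of (1.1) with bounded mass. In any frame, a subsequence converges at every time, locally uniformly in time, to a solution $v$ of (1.1) on $Y$. If $u_j=u(t_j+\cdot)$ for one solution $u$ and $t_j\to\infty$, then $v$ is non-radiating.*

*Proof.* By the equation, the pairings of $u_j(t)\circ\Psi_j$ with a test function are equicontinuous in $t$. This gives a subsequential limit $v\in L^\infty L^2$, weakly continuous in time, with $\|v\|_S<\infty$.

For fixed $\mu$, the functions $\Pi_\mu u_j$ are uniformly bounded and equicontinuous on $\mathbb R\times X$. The remainders are $O(\mu^{-\theta})$ in $S$, by (2.3). So the convergence is strong in $L^p_{\rm loc}(\mathbb R\times Y)$, and $v$ solves (1.1) in distributions. Since $C_c^\infty$ is a core for $P_Y^2$, Duhamel's formula holds, and $v$ is the solution of Section 2.

The same reasoning for the linear equation shows that $e^{-itP^2}$ commutes with limits in a frame. By Fourier inversion, so does $\chi(P)$ for $\chi\in C_c^\infty(0,\infty)$.

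Now let $u_j=u(t_j+\cdot)$, and let $u_*$ be a weak limit point of $e^{isP^2}u(s)$ as $s\to\infty$. Duhamel's formula gives two expressions for $\chi(P)e^{iTP^2}u(t+T)$:
$$\chi(P)e^{-itP^2}u(0)-i\int_0^{t+T}\chi(P)e^{-i(t-s)P^2}F(u(s))\,ds,$$
$$\chi(P)e^{-itP^2}u_*+i\int_{t+T}^\infty\chi(P)e^{-i(t-s)P^2}F(u(s))\,ds .$$
Use the first for $T\le-1$ and the second for $T\ge1$, and take $t=t_j\to\infty$. Lemma 4(c) gives
$$\|\chi(P_Y)e^{iTP_Y^2}v(T)\|_p\le C_\chi|T|^{-2}.$$
The functions $\chi(P_Y)\varphi$, with $\varphi\in C_c^\infty(Y)$, span a dense subspace of $L^2(Y)$. Hence $v$ is non-radiating. ∎

By an *invariant measure* we shall always mean a Borel probability measure on $L^2(X)$ which is preserved by the flow of (1.1) and is carried by a weakly compact set of data of non-radiating solutions. The weak and norm topologies of $L^2$ have the same Borel sets.

**Proposition 9.** *Suppose $\delta_0$ is the only invariant measure carried by $\{\|f\|_2\le M\}$. Then every solution with $\|u(0)\|_2\le M$ scatters.*

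*Proof.* By time reversal it suffices to treat positive times. Let $\Omega$ be the set of weak limits of $u(t)$ as $t\to\infty$. It is compact and metrizable in the weak topology. By Lemma 8 and uniqueness, the flow is weakly continuous on bounded sets and preserves $\Omega$, and the solutions with data in $\Omega$ are non-radiating.

The Krylov–Bogolyubov theorem gives an invariant measure on $\Omega$. It must be $\delta_0$, so $0\in\Omega$. Choose $t_j\to\infty$ with $u(t_j)\to0$ weakly.

We claim that $\|\chi(P)u(t_j+s)\|_\infty\to0$ for all $s\in\mathbb R$ and $\chi\in C_c^\infty(0,\infty)$. These functions have uniformly bounded gradients. So if the claim failed, a subsequence of $u(t_j+\cdot)$ would have a non-zero limit in some frame. On $X$ this is impossible because the limit has zero data. On $\mathbb H^{n+1}$ it is impossible by Corollary 7.

By interpolation with $L^2$, the claim also holds in $L^p$. Applying (2.3) with $\beta=1-\chi$, we deduce
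$$\|u\|_{L^p([t_j-T,t_j]\times X)}\longrightarrow0\qquad\text{for every }T .$$
Duhamel's formula on $[0,t_j]$ and Lemma 4(c) now give
$$\sup_{t\ge0}\|\chi(P)e^{-itP^2}u(t_j)\|_p\le o(1)+C_\chi T^{-2}+C_\chi\|u\|_{L^p([t_j-T,t_j]\times X)}^{p-1}.$$
Thus $\chi(P)e^{-itP^2}u(t_j)\to0$ in $L^\infty([0,\infty);L^p)$. This sequence is bounded in $L^s_tL^p_z$ for $2<s<p$, so it tends to zero in $L^p([0,\infty)\times X)$.

By Lemma 4(b), we may choose $\chi$ so that the contribution of $1-\chi(P)$ is at most $\delta_*/2$ for all $j$. Then (2.2) applies at $t_0=t_j$ for large $j$. ∎

In particular, Corollary 7 shows that on $\mathbb H^{n+1}$ one may take $\gamma_0=1+4/(n+1)$.

## 5. Virial estimates for invariant measures I

From now on $0<\epsilon\le1/(n+1)$, and **constants do not depend on $\epsilon$ or on the invariant measure $\nu$**. We denote by $\mathbb E$ integration in $u$ with respect to $\nu$, and put
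$$\mathcal K=\mathbb E\|Pu\|_2^2,\qquad\mathcal L=\mathbb E\int\omega|u|^2,\qquad\kappa=\epsilon\,\operatorname*{ess\,sup}_\nu\mathcal E^{\epsilon/2}.$$

Since $2+2\epsilon<q_*$, the map $F$ sends $H^1$ to $L^2$. By Proposition 6, $\nu$ is therefore carried by a bounded subset of $H^2$, which justifies the differentiations below. We use invariance in two ways.

* By Fubini's theorem, the time derivative along the flow of each quadratic functional below has mean zero.
* Conditioning $\nu$ on $\{\mathcal E>c\}$ gives another invariant measure. So a bound for $\mathbb E\,\mathcal E$ which holds for all invariant measures in a given $L^2$ ball is an almost sure bound for $\mathcal E$.

For a smooth function $a$, set
$$\mathcal Q_a(u)=\int4\nabla^2a(\nabla u,\nabla\bar u)-(L^2a)|u|^2 .$$
This is the quadratic form of $-[L,[L,a]]$. If $\nabla a$ has compact support, the virial identity reads
$$\frac d{dt}\,2\operatorname{Im}\int\bar u\,\nabla a\cdot\nabla u=\mathcal Q_a(u)+\frac{2\epsilon}p\int(La)|u|^p .$$
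Where $r\ge R_0$ and $a=a(r)$, we have $\nabla^2a=a''dr^2+a'\nabla^2r$ and
$$La=a''+ma',\qquad L^2a=a''''+2ma'''+(2\partial_rm+m^2)a''+a'Lm .\tag{5.1}$$

Call $a$ *admissible* if $\nabla^2a\ge0$ and $a$ is a quadratic polynomial in $r$ near infinity. For such a weight,
$$\mathbb E\Big[\mathcal Q_a(u)+\frac{2\epsilon}p\int(La)|u|^p\Big]=0.\tag{5.2}$$
Indeed, replace $a'$ near infinity by $\chi(r/R)a'$, where $\chi$ is a non-increasing cutoff equal to $1$ on $[0,1]$. By (2.1) and (5.1), the quantities $\nabla^2a$, $La$, $L^2a$ are then multiplied by $\chi(r/R)$, up to uniformly bounded errors supported in $\{r\ge R\}$. The function $L^2a$ is bounded. So (5.2) follows by monotone and dominated convergence, and all its terms are finite.

We need two further identities. Suppose $u$ is supported in a region $\{r\ge R\}$, $R\geq R_0$, on which $a=a(r)$. Put $w=J^{1/2}u$. Then $J^{1/2}\partial_ru=\partial_rw-mw/2$, and integration by parts in $r$ gives
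$$\mathcal Q_a(u)=\iint\big(4a''|\partial_rw|^2-a''''|w|^2\big)\,dr\,dy+\int a'\big(4\nabla^2r(\nabla u,\nabla\bar u)-(Lm)|u|^2\big),\tag{5.3}$$
$$\|Pu\|_2^2=\iint|\partial_rw|^2\,dr\,dy+\int|\nabla_yu|_g^2+\Big(\frac{m^2-n^2}4+\frac{\partial_rm}2\Big)|u|^2.\tag{5.4}$$
Next, let $\chi_1(r)^2+\chi_2(r)^2=1$, where the cutoffs vary only in such a region. For any $u$,
$$\mathcal Q_a(u)=\mathcal Q_a(\chi_1u)+\mathcal Q_a(\chi_2u)-4\int a''(\chi_1'^2+\chi_2'^2)|u|^2.\tag{5.5}$$

Fix a convex function $a_0(r)$ which vanishes for $r\le R_0$ and has $a_0''=2$ for $r\ge R_0+1$. It is admissible.

If $X$ carries a strictly convex function, let $b_0$ be one near $\{r\le R_0+3\}$. Take $\chi\in C_c^\infty(\{r<R_0+3\})$ equal to $1$ on $\{r\le R_0+2\}$. For small $\delta>0$, the weight
$$b=a_0+\delta\chi b_0$$
is admissible, has $\nabla^2b>0$ everywhere, and equals $a_0$ for $r\ge R_0+3$.

**Proposition 10.** *Let $\nu$ be an invariant measure.*

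(i) *If $X$ carries a strictly convex function, then $\mathcal K\le C\mathcal L$.*

(ii) *If $\|u\|_2^\epsilon\le\Lambda$ almost surely, then $\mathcal K\le C_\Lambda\mathcal L$ and $\kappa\le C_\Lambda\epsilon$.*

*Proof.* Let $K=\{r\le R_0+4\}$ and $K'=\{r\le R_0+5\}$. In (5.5), take $\chi_1$ supported in $K$ and $\chi_2$ supported in $\{r\ge R_0+3\}$. The analogue of (5.5) for $P^2$ gives
$$\|Pu\|_2^2\le\|\nabla(\chi_1u)\|_2^2+\|P\chi_2u\|_2^2.\tag{5.6}$$
For $a=a_0$ or $a=b$, we find from (2.1) and (5.3)–(5.5) that
$$\mathcal Q_a(u)\ge4\int\nabla^2a\big(\nabla(\chi_1u),\nabla(\chi_1\bar u)\big)+\|P\chi_2u\|_2^2-C\int\omega|u|^2 .$$
By (5.2) the left side has non-positive mean. Taking $a=b$ proves (i).

For (ii), take $a=a_0$. With (5.4) we obtain
$$\mathbb E\|P\chi_2u\|_2^2+\mathbb E\|u\|^2_{H^1(K'\setminus K)}\le C\mathcal L.\tag{5.7}$$
Inside $K$ we use an escape function, as in [11]. Take a real $\vartheta\in C_c^\infty(X)$ equal to $1$ on $K'$, and put
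$$\alpha(z,\zeta)=-|\zeta|\int_0^\infty\vartheta\big(\exp_z(t\zeta/|\zeta|)\big)\,dt .$$
Since $X$ is non-trapping, $\alpha$ is smooth for $\zeta\neq0$. Its derivative along the Hamilton flow of $|\zeta|^2$ is $2\vartheta|\zeta|^2$.

Let $\phi$ be a real cutoff equal to $1$ near $K$ and supported in the interior of $K'$. Let $A$ be a symmetric pseudodifferential operator with principal symbol $\phi^2\alpha$ and kernel supported in the interior of $K'\times K'$. Then
$$i[P^2,A]=-2\operatorname{div}\phi^2\nabla+A_2+A_1 .$$
Here $A_2$ has order two and is supported in $K'\setminus K$, while $A_1$ has order one and is supported in $K'$. The derivative of $\langle Au,u\rangle$ has mean zero, so $|\mathbb E\langle i[P^2,A]u,u\rangle|\le2\mathbb E|\langle F(u),Au\rangle|$. By (5.7) and Young's inequality,
$$\mathbb E\|u\|_{H^1(K')}^2\le C\mathcal L+C\,\mathbb E\|F(u)\|_{L^2(K')}^2 .$$

Put $\sigma=(n+1)\epsilon\le1$. On $K'$, and also on $X$, we have $\|u\|_{q_*}^{q_*}\le C\|u\|_{H^1}^2\|u\|_2^{4/(n+1)}$. Hölder's inequality then gives
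$$\|F(u)\|_2^2\le C\|u\|_2^{2\epsilon+2-\sigma}\|u\|_{H^1}^\sigma\le C\Lambda^2\|u\|_2\|u\|_{H^1}.\tag{5.8}$$
Hence $\mathbb E\|u\|_{H^1(K')}^2\le C_\Lambda\mathcal L$. With (5.6) and (5.7), this proves $\mathcal K\le C_\Lambda\mathcal L$.

Finally, (5.8) on $X$ gives $\mathcal E(u)\le C_\Lambda(\|Pu\|_2^2+\|u\|_2^2)$. Therefore $\mathbb E\,\mathcal E\le C_\Lambda\Lambda^{2/\epsilon}$. By conditioning, this bound for $\mathcal E$ holds almost surely, so $\kappa\le C_\Lambda\epsilon$. ∎

## 6. Virial estimates for invariant measures II

In this section $X$ carries a strictly convex function, and the mass is unrestricted. We do not try to make $\mathcal Q_a$ non-negative. Instead we make its negative part small compared with $La$, the coefficient of the nonlinear term in (5.2).

**Lemma 11.** *For every $\eta>0$ there are an admissible weight $a$ with $\inf La>0$, and a function $0\le\varpi\le1$ with $\varpi=O(e^{-r})$, such that*
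$$\mathcal Q_a(u)\ge-\eta\int\varpi\,(La)|u|^2\qquad\text{for all }u\in H^2 .$$

*Proof.* Let $R\ge R_0+3$ be a large number, to be fixed in terms of $\eta$. In (5.5), take $\chi_1$ supported in $\{r\le2R\}$ and $\chi_2$ supported in $\{r\ge R\}$, with $|\chi_i'|\le C/R$.

*The interior.* On $\{r\le2R\}$ put $a=e^{2\phi}$, where $\phi=\tau b$. We have $e^\phi Le^{-\phi}=D-B$, where
$$D=L+|\nabla\phi|^2\ \text{ is symmetric},\qquad B=2\nabla\phi\cdot\nabla+L\phi\ \text{ is antisymmetric}.$$
Let $v=e^\phi\chi_1u$. Expanding $-[L,[L,a]]$, we obtain
$$\mathcal Q_a(\chi_1u)=4\|Bv\|_2^2-2\langle[D,B]v,v\rangle=4\|Bv\|_2^2+2\mathcal Q_\phi(v)+8\int\nabla^2\phi(\nabla\phi,\nabla\phi)|v|^2 .$$
On this compact set $\nabla^2b\ge cg$ for some $c>0$. Also
$$\int|\nabla v|^2+\tau^2|\nabla b|^2|v|^2\ \ge\ -2\tau\operatorname{Re}\int\bar v\,\nabla b\cdot\nabla v=\tau\int(Lb)|v|^2\ \ge\ c\tau\|v\|_2^2 .$$
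Therefore $\mathcal Q_a(\chi_1u)\ge(8c^2\tau^2-C\tau)\|v\|_2^2$. We fix $\tau=\tau(R)$ so large that this is non-negative.

*The exterior.* On $[R,2R]$ we have $b''=2$ and $b'>0$. There
$$\psi:=\log a''=2\tau b+\log(1+\tau b'^2)+\log4\tau$$
satisfies $\psi'>0$. With $s=\tau b'^2$, it also satisfies
$$\psi''=4\tau+8\tau\frac{1-s}{(1+s)^2}\ge3\tau .$$
Letting $\psi'$ decrease slowly to zero, we extend $\psi$ smoothly to $[R,\infty)$ so that $\psi''\ge-\eta/2$ and $\psi$ is constant beyond some $R'$. Extend $a$ by $a''=e^\psi$. Then $a$ is admissible and $\inf La>0$. For $r\ge R$ we have $0<a''\le La$ and $0<a'\le2La$.

Completing the square gives
$$\iint4a''|\partial_rw|^2-a''''|w|^2=\iint4a''\big|\partial_rw+\tfrac12\psi'w\big|^2+a''\psi''|w|^2 .$$
We insert this in (5.3), with $w=J^{1/2}\chi_2u$. From (2.1) and (5.5) it follows that
$$\mathcal Q_a(u)\ge-\int\Big(\frac\eta2\,1_{r\le R'}+CR^{-2}\,1_{r\le2R}+Ce^{-r}\,1_{r\ge R}\Big)(La)|u|^2,$$
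where $C$ depends only on $X$. For $R$ large the bracket is at most $\eta$, and we define $\eta\varpi$ to be this bracket. ∎

**Proposition 12.** *As $\epsilon\to0$, we have $\kappa\to0$ uniformly over all invariant measures.*

*Proof.* Fix $\eta$, take $a$ and $\varpi$ from Lemma 11, and let $Z=\mathbb E\int(La)|u|^p<\infty$. By (5.2) and Hölder's inequality,
$$\frac{2\epsilon}pZ\le\eta\,\mathbb E\int\varpi(La)|u|^2\le\eta Z^{2/p}\Big(\int\varpi^{p/\epsilon}La\Big)^{\epsilon/p}.$$
Since $p/\epsilon\ge2(n+1)$ and $La=O(r)$, the last integral is at most $C_\eta$. Hence
$$\mathbb E\|u\|_p^p\le C_\eta Z\le C_\eta(2\eta/\epsilon)^{p/\epsilon}.$$
Young's inequality gives $\int\omega|u|^2\le\|u\|_p^p+\int\omega^{p/\epsilon}\le\|u\|_p^p+C$. So Proposition 10(i) yields
$$\mathbb E\,\mathcal E\le C_\eta\big(1+(2\eta/\epsilon)^{p/\epsilon}\big).$$
By conditioning, the same bound holds for $\mathcal E$ almost surely. Consequently
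$$\kappa\le C_\eta^{\epsilon/2}\big(\epsilon+2\eta\,(2\eta/\epsilon)^{\epsilon/2}\big).$$
The right side tends to $2\eta$ as $\epsilon\to0$, and $\eta$ is arbitrary. ∎

## 7. Scattering for large data

**Proposition 13 (Rigidity).** *For every $C_0$ there is $\kappa_0>0$ with the following property. If $0<\epsilon\le1/(n+1)$ and $\nu$ is an invariant measure with $\mathcal K\le C_0\mathcal L$ and $\kappa\le\kappa_0$, then $\nu=\delta_0$.*

*Proof.* Otherwise there are exponents $\epsilon_j$ and invariant measures $\nu_j$ with $0<\mathcal K_j\le C_0\mathcal L_j$ and $\kappa_j\to0$. Define non-negative operators $G_j$ of trace one by
$$\langle G_j\varphi,\psi\rangle=\mathcal K_j^{-1}\,\mathbb E_j\,\langle\varphi,Pu\rangle\langle Pu,\psi\rangle .$$
The trace class is the dual of the space of compact operators, so a subsequence converges weak-$*$ to a trace class operator $G\ge0$. The operator $T=\omega^{1/2}P^{-1}$ is compact by Lemma 4(a), and
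$$\operatorname{tr}(G_jT^*T)=\mathcal L_j/\mathcal K_j\ge1/C_0 .$$
Hence $G\ne0$.

We show that $G$ commutes with the linear flow. Put $\Gamma_j(\varphi,\psi)=\langle G_jP\varphi,P\psi\rangle$, and define $\Gamma$ from $G$ in the same way. Let $\varphi,\psi\in C_c^\infty(X)$, and write $\varphi_1=P^2\varphi$, $\psi_1=P^2\psi$. The derivative of $\langle\varphi_1,u\rangle\langle u,\psi_1\rangle$ has mean zero. This says that
$$\Gamma_j(P^2\varphi,\psi)-\Gamma_j(\varphi,P^2\psi)=\mathcal K_j^{-1}\,\mathbb E_j\iint\big(|u(z')|^{\epsilon_j}-|u(z)|^{\epsilon_j}\big)\bar u(z)u(z')\,\varphi_1(z)\bar\psi_1(z')\,dg\,dg' .$$
For $0<t\le s$ we have
$$(s^\epsilon-t^\epsilon)\,st\le\epsilon\,s^{2+\epsilon}\,\frac ts\log\frac st\le\epsilon\,s^{2+\epsilon}.$$
The functions $\varphi_1,\psi_1$ have compact support. By Hölder's inequality and Lemma 4(a), the right side above is therefore bounded in modulus by
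$$C_{\varphi,\psi}\,\epsilon_j\,\mathcal K_j^{-1}\,\mathbb E_j\|u\|_{q_*}^{2+\epsilon_j}\le C_{\varphi,\psi}\,\epsilon_j\,\mathcal K_j^{-1}\,\mathbb E_j\|Pu\|_2^{2+\epsilon_j}\le C_{\varphi,\psi}\,\kappa_j .$$
It follows that $\Gamma(P^2\varphi,\psi)=\Gamma(\varphi,P^2\psi)$.

On a complete manifold $C_c^\infty$ is a core for $P^4$ [9], so this identity holds on the domain of $P^4$. For $\varphi,\psi$ in that domain, $\Gamma(e^{itP^2}\varphi,e^{itP^2}\psi)$ is then independent of $t$. The functions $P\varphi$ are dense in $L^2$, so $G$ commutes with $e^{itP^2}$.

The eigenspace of $G$ for its largest eigenvalue is thus a non-zero, finite-dimensional space invariant under $e^{itP^2}$. It contains an eigenfunction of $\Delta$, contradicting (A). ∎

*Proof of Theorem 1.* Take $C_0$ from Proposition 10(i) and $\kappa_0$ from Proposition 13. By Proposition 12, every invariant measure has $\kappa\le\kappa_0$ once $\epsilon$ is small. Then $\delta_0$ is the only invariant measure, and Proposition 9 applies for every $M$. ∎

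*Proof of Theorem 2.* By Proposition 10(ii), invariant measures carried by $\{\|f\|_2\le\Lambda^{1/\epsilon}\}$ satisfy $\mathcal K\le C_\Lambda\mathcal L$ and $\kappa\le C_\Lambda\epsilon$. For small $\epsilon$ they equal $\delta_0$, by Proposition 13. Apply Proposition 9 with $M=\Lambda^{1/\epsilon}$. ∎

## 8. Mapping properties of the linear flow

*Proof of Lemma 4(a).* For $\mu\le1$ and $2<q\le q_*$, Proposition 3(ii) and $TT^*$ give
$$\|\Pi_\mu P^{-1}\|_{L^2\to L^q}^2\le\int_0^\mu\lambda^{-2}\|dE(\lambda)\|_{L^{q'}\to L^q}\,d\lambda\le C\mu .$$
On the other hand, $(1-\Pi_\mu)P^{-1}$ maps $L^2$ to $H^1\subset L^q$. This proves the inequality.

The operator $\omega^{1/2}(1-\Pi_\mu)P^{-1}$ is compact by Rellich's theorem, because $\omega\to0$ at infinity. For $q$ close to $2$ we have $\omega\in L^{q/(q-2)}$, so $\omega^{1/2}\Pi_\mu P^{-1}$ has norm $O(\mu^{1/2})$ on $L^2$. Letting $\mu\to0$ proves compactness. ∎

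*Proof of Lemma 4(b).* Let $f\in C_c^\infty$ and $I=[\ell,2\ell)$. The function $e^{-itP^2}1_I(P)f$ is the Fourier transform, in the variable $\tau=\lambda^2$, of $V(\tau)=1_I(\lambda)(2\lambda)^{-1}dE(\lambda)f$. Since $dE(\lambda)\ge0$,
$$\|dE(\lambda)f\|_q^2\le\|dE(\lambda)\|_{L^{q'}\to L^q}\,\langle dE(\lambda)f,f\rangle .$$
The inequalities of Hausdorff–Young, Minkowski and Hölder give
$$\|e^{-itP^2}1_I(P)f\|_{L^q(\mathbb R\times X)}\le C\|V\|_{L^{q'}_\tau L^q_z}\le C\ell^{1/2-2/q}\sup_{\lambda\in I}\|dE(\lambda)\|^{1/2}_{L^{q'}\to L^q}\,\|f\|_2 .$$
For $\ell\le1$ the factor is $O(\ell^{3/2-2/q})$, a positive power of $\ell$. For $\ell\ge1$ it is $O(\ell^{(n/2+2)(1/2-1/q)-1/2})$, a negative power if $q$ is close to $2$. Summing over dyadic $\ell$ proves (b) for such $q$. Interpolation with the Strichartz estimate in $L^{q_*}$ gives the remaining exponents. ∎

*Proof of Lemma 4(c).* Fix $\sigma\in(n/q,n/2)$ and let $s=\sigma q/2>n/2$. We have
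$$\int(\rho_L\rho_R)^s\,x'^{\,n/2}\,dg(z')\le Cx^{n/2}\int_0^\infty t^{s-n/2-1}(1+t)^{n-2s}\,dt\le Cx^{n/2}.$$
By Schur's test, the kernel $(\rho_L\rho_R)^s$ is bounded on $L^2$. Interpolating with the kernel $1$, which maps $L^1$ to $L^\infty$, we find that $(\rho_L\rho_R)^\sigma$ maps $L^{q'}$ to $L^q$. This is the Kunze–Stein estimate used in [1, 6].

In Proposition 3(iii), each derivative in $\lambda$ costs at most a factor $C(1+|\log\varrho|)$. Also $xx'\le C\rho_L\rho_R$. Hence there is a number $k$ such that, for every $j$,
$$|\partial_\lambda^jdE(\lambda)(z,z')|\le C_j(1+\lambda)^k(\rho_L\rho_R)^\sigma,\qquad\|\partial_\lambda^jdE(\lambda)\|_{L^{q'}\to L^q}\le C_j(1+\lambda)^k .$$
In $\int e^{-it\lambda^2}\chi(\lambda)\,dE(\lambda)$, integrate by parts repeatedly with $i(2t\lambda)^{-1}\partial_\lambda$. Each step gains a factor $(|t|\lambda)^{-1}$, which proves the estimate for $|t|\ge1$. If $\chi$ has compact support, the integral is bounded directly for $|t|\le1$. The last assertion follows because $\chi(P)$ then maps $L^2$ to $L^q$, and $L^2\cap L^{q'}$ is dense in $L^2$. ∎
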